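# Size-independent convergence to the multibath measure in finite-dimensional spin glasses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider Ising spins with finite-range interactions whose fields or couplings evolve on several timescales, each with its own temperature. We prove that the relative entropy per site between the state of the system and the multibath measure is small once the ratios between timescales, and the waiting time, exceed a threshold that does not depend on the volume. The result holds for any number of baths, at all positive temperatures, and at each step of a slow transformation. It assumes no mixing property, stochastic stability or fluctuation-dissipation relation, and it covers phase coexistence. As a consequence, the work per site along a slow protocol converges to the difference of the multibath free energies, even if the thermodynamic limit is taken first.

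## I. Introduction

When slow variables at one temperature are coupled to fast variables at another, one expects the free energy of the fast ones to act as a potential for the slow ones [1]. Iterating this idea gives a nested Boltzmann-Gibbs distribution, the *multibath measure*. Contucci, Corberi, Kurchan and Mingione [2] derived it in two ways. The first assumes that each level equilibrates completely before the next one moves. The second follows a "multi-reversible" transformation, assuming a fluctuation-dissipation relation on every timescale and at every step. They also argued, from the nucleation picture and the stochastic stability assumptions of Franz, Mézard, Parisi and Peliti [3], that in finite dimensions the separation of timescales need not grow with the size.

The closest rigorous result is due to Alberici, Macris and Mingione [4]. They proved convergence for two timescales, with explicit rates, assuming logarithmic Sobolev inequalities for the conditional and marginal measures. The constants in such inequalities degenerate with the volume when phases coexist. Arbitrarily many timescales have been treated for Markov chains on a fixed finite state space [5]. For a single bath, the free-energy method of Holley [6] works in infinite volume at every temperature.

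Here we prove the conclusion of [2] for finite-range systems, uniformly in the volume and without these assumptions. The single-bath method meets two obstacles. Heat flows between the baths, so the free energy is not monotone in time. Moreover, the fast variables of a large system may stay in one phase, so the force they exert need not be close to its equilibrium value. We use only that this force is an *approximate supergradient* of their free energy.

Section II defines the model and states the theorem. Section III reduces it to a problem with one timescale, which is solved in Sections IV and V. Section VI applies it to thermodynamic integration.

## II. Multibath and slow disorder on a lattice

### A. Dynamics and measure

Let $\Lambda\subset\mathbb Z^d$ be any set of $N$ sites. Each site carries a spin $\sigma_i=\pm1$ and vectors $J^1_i,\dots,J^r_i\in\mathbb R^k$, the slowest being $J^1$. We write $J=(J^1,\dots,J^r)$, and set $J^{r+1}=\sigma$ when counting levels. The Hamiltonian depends on a control parameter $\lambda\in[0,1]$:

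$$H=\tfrac12|J|^2+V,\qquad V=\sum_{i\in\Lambda}V_i(\lambda;J,\sigma).$$

The term $V_i$ involves the sites $j\sim i$ within sup-distance $R$ of $i$. It is $C^2$ in $(\lambda,J)$ and satisfies

$$|V_i(\lambda;0,\sigma)|,\ |\nabla_J V_i|,\ |\nabla_J^2V_i|\le M,\qquad |\partial_\lambda V_i|,\ |\partial_\lambda^2V_i|\le M\Big(1+\sum_{j\sim i}|J_j|\Big).\tag{1}$$

This includes thermalized fields $-\gamma_aJ^a_i\sigma_i$, thermalized couplings $-\gamma J^a_{ij}\sigma_i\sigma_j$, and any realization of bounded quenched couplings of range $R$.

Each spin undergoes heat-bath updates at temperature $T_{r+1}$ and rate $1/\tau_{r+1}$. The other variables obey

$$\tau_a\,dJ^a=-\nabla_aH\,dt+\sqrt{2T_a\tau_a}\,dW^a,\qquad a\le r,\tag{2}$$

with independent Brownian motions $W^a$. The protocol $\lambda(t)$ is deterministic, with $|\dot\lambda|\le1/\tau_0$. We call $\mu_t$ the law at time $t$. We assume only that $\mathbb E\sum_i|J_i(0)|^4\le MN$.

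Constants $C$ depend only on $d,k,r,R,M$ and the temperatures, and any further dependence is shown by a subscript. A vector is called *bounded* if each coordinate is bounded by such a constant. Each coordinate of $J$ is an Ornstein-Uhlenbeck process plus a bounded term, so $\mathbb E\sum_i|J_i(t)|^4\le CN$ at all times.

The multibath measure $\pi$ is defined by $F_{r+1}=H$ and

$$e^{-F_{a-1}/T_a}=\int dJ^a\,e^{-F_a/T_a},\qquad \pi(J^a|J^{<a})=e^{-(F_a-F_{a-1})/T_a},\tag{3}$$

where the integral is a sum for $a=r+1$. Write $S$ for entropy and $D$ for relative entropy. For a law $\mu$, put

$$\Delta_a(\mu)=\mathbb E\,D\big(\mu(J^a|J^{<a})\,\big\|\,\pi(J^a|J^{<a})\big).$$

Then $D(\mu\|\pi)=\sum_a\Delta_a$, and (3) telescopes to the known identity (see [1,7])

$$\mathbb E_\mu H-\sum_aT_a\,S(J^a|J^{<a})=F_0+\sum_aT_a\Delta_a(\mu).\tag{4}$$

### B. The large-time limit

**Theorem.** *Fix $d,k,r,R,M$ and $T_1,\dots,T_{r+1}>0$. For every $\delta>0$ there is a $K$, independent of $\Lambda$, $V$, the protocol and the initial law, such that if*

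$$\tau_{a-1}\ge K\tau_a\qquad(a=1,\dots,r+1),\tag{5}$$

*then*

$$D(\mu_t\,\|\,\pi_{\lambda(t)})\le\delta N\qquad\text{for all }t\ge K\tau_1 .$$

*Remarks:* The temperatures need not be ordered, and the ratios in (5) need not be comparable. For constant $\lambda$ one takes $\tau_0=\infty$, and the bound applies in particular to the stationary state. At fixed $N$ the theorem gives convergence in total variation.

### C. Effective potentials and mean forces

For $a\le r$ put $G_a=F_a-\frac12|J^{\le a}|^2$. By (3), a first derivative of $G_a$, in $J^{\le a}$ or in a parameter of $V$, is the average of the same derivative of $V$ under $\pi(\cdot|J^{\le a})$. Hence $\nabla G_a$ is bounded.

If a density satisfies $\nabla\log m=-(y+g)/T_a$ with $g$ bounded, integration by parts gives $\int y_j(y_j+g_j)\,dm=T_a$. Therefore

$$\int y_j^2\,dm\le C.\tag{6}$$

This applies to every continuous level of $\pi$. It follows that $|\partial_\lambda G_a|\le C(N+|J^{\le a}|_1)$. Switching a term off linearly, we also find that

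$$\text{deleting }V_i\text{ changes }G_a\text{ by at most }C\Big(1+\sum_{j\sim i}|J^{\le a}_j|\Big).\tag{7}$$

We shall cut $\Lambda$ into pieces $Q$ by a grid of cubes of side $L$. The *corridor* $\mathcal C$ consists of the sites within distance $2R$ of a cube other than their own. A term that involves two cubes involves only corridor sites. Given weights $p_j\ge0$, averaging over shifts produces a grid with

$$\sum_{j\in\mathcal C}p_j\le\frac CL\sum_{j\in\Lambda}p_j.\tag{8}$$

Fix a constant $c>0$ such that (1) implies $\nabla_J^2V\le2c$. We measure how far $g$ is from being a supergradient of $G$ at $y$ by

$$\Gamma_G(y,g)=\sup_z\big[G(y+z)-G(y)-g\cdot z-c|z|^2\big]\ \ge0 .$$

This is convex in $g$. If $\nabla G$ and $g$ are bounded, the supremum is attained at a bounded $z$, and $|\Gamma_G(y,g)-\Gamma_G(y',g)|\le C|y-y'|_1$.

Fix $J^{\le a}$ and let $\nu$ be any law of the faster variables $J^{>a}$. Then

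$$\Gamma_{G_a(J^{<a},\,\cdot)}\big(J^a,\ \mathbb E_\nu\nabla_aV\big)\le C\,D\big(\nu\,\|\,\pi(\cdot|J^{\le a})\big).\tag{9}$$

To see this, write (4) for the levels $b>a$ at the points $J^a$ and $J^a+z$, using the same $\nu$. The entropies cancel in the difference. The relative entropies at $J^a+z$ are nonnegative, and $V$ increases by at most $\nabla_aV\cdot z+c|z|^2$.

## III. Separating one timescale from the others

We prove the following by induction from $a=r+1$ down to $a=1$. The last case gives the theorem.

$(\mathrm H_a)$ *For every $\delta>0$ there is a $K$ such that (5) implies $\Delta_b(\mu_t)\le\delta N$ for all $b\ge a$ and $t\ge K\tau_a$.*

Rescale time, $J$ and $H$ so that $\tau_a=T_a=1$. Fix $t_*\ge K$ and consider the window $[t_0,t_*]$ of length $\ell$. In this section $o(N)$ refers to $K\to\infty$ at fixed $\ell$, uniformly in everything else.

### A. Freezing the slower variables

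Put $\omega=J^{<a}(t_*)$. Throughout the window, (2) and (5) give

$$\mathbb E|J^{<a}(t)-\omega|^2=o(N),\qquad|\lambda(t)-\lambda(t_*)|\le\ell/K.\tag{10}$$

Let $\mathbb P$ be the law of the system and its noises on the window. Let $\mathbb Q$ be the law obtained, from the same state at $t_0$, by removing the drift of the levels $b<a$. The drifts grow at most linearly, so Girsanov's theorem applies and gives

$$D(\mathbb P\|\mathbb Q)=\sum_{1\le b<a}\frac1{4T_b\tau_b}\int_{t_0}^{t_*}\mathbb E|\nabla_bH|^2dt\le\frac{C\ell N}K.\tag{11}$$

We shall use a consequence of the chain rule for $D$. If two variables are independent given a third under $\mathbb Q$, their conditional mutual information under $\mathbb P$ is at most $D(\mathbb P\|\mathbb Q)$.

### B. The spins

Let $a=r+1$. We first freeze $J$ and $\lambda$, and follow the method of [6]. Let $p_t$ be the law of the spins given $J$, and write $\pi$ for $\pi(\cdot|J)$. Set

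$$D_Q=\mathbb E_{p_t}D\big(p_t(\sigma_Q|\sigma_{Q^c})\,\|\,\pi(\sigma_Q|\sigma_{Q^c})\big).$$

For heat-bath dynamics $-\frac d{dt}D(p_t\|\pi)\ge\sum_iD_{\{i\}}$, and initially $D(p_0\|\pi)\le C(N+|J|_1)$. Since $S(\sigma)\ge\sum_QS(\sigma_Q|\sigma_{Q^c})$, deleting the terms between cubes gives

$$D(p_t\|\pi)\le\sum_QD_Q+C\sum_{j\in\mathcal C}(1+|J_j|).$$

Fix $A\ge1$. If $|J_j|\le A$ within distance $2R$ of $Q$, then $D_Q\le C_{L,A}\sum_{i\in Q}D_{\{i\}}$. This is the tensorization of entropy for a bounded perturbation of a product measure [8]. Otherwise $D_Q\le C_L\sum_j|J_j|^2/A$, the sum running over the same sites. Averaging in time, and using monotonicity and (8), we get

$$\mathbb E\,D(p_\ell\|\pi)\le N\big(C/L+C_L/A+C_{L,A}/\ell\big).\tag{12}$$

This is at most $\delta N/2$ if we choose $L$, then $A$, then $\ell$ large.

Now let $\sigma'$ be the chain frozen at $J(t_0),\lambda(t_0)$. Start it from $\sigma(t_0)$ and drive it with the same clocks and uniform variables as $\sigma$. The two update probabilities at $i$ differ by at most

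$$C\sum_{j\sim i}\sum_{j'\sim j}\Big(|\sigma_{j'}-\sigma'_{j'}|+|J_{j'}(t)-J_{j'}(t_0)|+\frac\ell K\big(1+|J_{j'}(t_0)|\big)\Big).$$

By (10) and Gronwall's lemma, $\mathbb E|\sigma-\sigma'|_1=o(N)$ at time $t_*$. Fano's inequality then gives $S(\sigma'|\sigma)=o(N)$. Under $\mathbb Q$ the variables $\sigma'$ and $\omega$ are independent given $J(t_0)$. Hence, at time $t_*$,

$$S(\sigma|\omega)\ge S(\sigma'|\omega,J(t_0))-o(N)\ge S(\sigma'|J(t_0))-o(N).$$

The means of $V$ and of $G_r$ in the two systems also differ by $o(N)$. Together with (12), this proves $(\mathrm H_{r+1})$.

### C. The fields and couplings

Let $a\le r$ and assume $(\mathrm H_{a+1})$. Put $X_t=J^a(t)$ and $\hat g_t=\nabla_aV$ evaluated along the dynamics. Let $G=G_a(\omega,\cdot)$ at the parameter $\lambda(t_*)$.

For $K\ge\ell+1$ we have $t_0\ge K\tau_{a+1}$. Under $\mathbb Q$, the variables $J^{>a}(t)$ and $\omega$ are independent given $J^{\le a}(t)$. Therefore, throughout the window,

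$$\mathbb E\,D\big(\mathrm{Law}(J^{>a}(t)\,|\,J^{\le a}(t),\omega)\,\big\|\,\pi_{\lambda(t)}(\cdot|J^{\le a}(t))\big)\le\sum_{b>a}\Delta_b(\mu_t)+D(\mathbb P\|\mathbb Q)=o(N).$$

Apply (9), replace $(J^{<a}(t),\lambda(t))$ by $(\omega,\lambda(t_*))$ using (10), and use the convexity of $\Gamma$. This gives

$$\mathbb E\,\Gamma_G\big(X_t,\ \mathbb E[\hat g_t|X_t,\omega]\big)\le\eta N\quad\text{for all }t\text{ in the window},\tag{13}$$

where $\eta\to0$ as $K\to\infty$.

Since $\omega$ belongs to the future, we enlarge the filtration. At time $t_0$ we reveal the state, the whole path of $J^{<a}$, and all the noises of the levels $b>a$. We then reveal $W^a$ progressively. Under $\mathbb Q$, $W^a$ is a Brownian motion in this filtration, and $X$ and $\hat g$ are adapted.

By martingale representation, the density process of $\mathbb P$ is its initial value times the stochastic exponential of some $\int u\cdot dW^a$. Under $\mathbb P$, $\widetilde W=W^a-\int u\,dt$ is then a Brownian motion, and $\frac12\mathbb E\int|u|^2dt\le D(\mathbb P\|\mathbb Q)$. This is Föllmer's construction [9]. With $\theta=\sqrt2u$, and increasing $\eta$ if necessary, we obtain

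$$dX_t=(-X_t-\hat g_t+\theta_t)\,dt+\sqrt2\,d\widetilde W_t,\qquad\mathbb E\int|\theta_t|^2dt\le\eta N.\tag{14}$$

From now on the window is $[0,\ell]$, and all densities are conditional on $\omega$. For random vectors we write $\langle Y,Y'\rangle=\mathbb E[Y\cdot Y']/N$, with norm $\|\cdot\|$, and

$$\mathrm{Ent}(Y)=-\frac{S(Y|\omega)}N,\qquad\Phi(Y)=\frac1N\,\mathbb E\,D\big(\mathrm{Law}(Y|\omega)\,\|\,\pi_G\big),\qquad\pi_G\propto e^{-|y|^2/2-G(y)}.$$

Since $\Delta_a(\mu_{t_*})=N\Phi(X_\ell)$, the next statement completes the induction.

**Proposition.** *For every $\delta>0$ there are $\ell$ and $\eta>0$, independent of $N$, such that (13) and (14) imply $\Phi(X_\ell)\le\delta$. Here $\hat g$ is bounded, $\omega$ is known at time $0$, and $\mathbb E\sum_i(|X_{t,i}|^4+|\omega_i|^4)\le CN$.*

Section IV shows that a nearly critical point of $\Phi$ is nearly a minimum. Section V shows that the dynamics reaches such a point.

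## IV. Absence of metastable states in finite dimensions

### A. One block

Let $\mathcal W$ be the class of compactly supported $C^1$ vector fields on $\mathbb R^n$ with $|w|\le1$ and $\|\nabla w\|_{\rm op}\le1$. Consider a density $m$ on $\mathbb R^n$, a function $G$ with bounded gradient, a bounded field $g$, and a number $\kappa\ge0$. Define

$$A=1+\kappa+\int\Big(|\nabla\log m|^2+\sum_jy_j^4\Big)dm,$$

$$\mathfrak d=\int\big(\Gamma_G(y,g(y))-\kappa\big)_+dm+\sup_{w\in\mathcal W}\int\big[\operatorname{div}w-(y+g)\cdot w\big]dm .$$

**Lemma 1.** *For all $n$, $s\in(0,1]$ and $\varepsilon>0$,*

$$D(m\|\pi_G)\le C(sn+\kappa/s)+\varepsilon A+C_{n,s,\varepsilon}\,\mathfrak d.\tag{15}$$

*Proof.* Suppose first that $\mathfrak d=0$. Then $\nabla m=-(y+g)m$. The functions $\log(m+\epsilon)$ have locally bounded gradients, uniformly in $\epsilon>0$. So $m$ is positive and $\log m$ is locally Lipschitz.

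Take two points $y,y'$, and put $z=y-y'$ and $y_p=y'+pz$. For almost every pair we may use $\Gamma_G\le\kappa$ along the segment, with displacement $sz$:

$$\int_0^1g(y_p)\cdot z\,dp\ \ge\ \frac1s\int_0^1[G(y_{p+s})-G(y_p)]\,dp-cs|z|^2-\frac\kappa s .$$

The first term on the right equals $G(y)-G(y')$ up to $Cs|z|_1$. Hence

$$\log\frac m{\pi_G}(y)\le\log\frac m{\pi_G}(y')+Cs(n+|z|^2)+\frac\kappa s .$$

Integrate $y$ against $m$ and $y'$ against $\pi_G$. The first term on the right has nonpositive mean, and (6) applies to both measures. Thus $D(m\|\pi_G)\le C(sn+\kappa/s)$.

For the general case we use the HWI inequality [10], in which $W_2$ is the quadratic Wasserstein distance:

$$\int m\log m\le\int m'\log m'+W_2(m,m')\Big(\int|\nabla\log m|^2dm\Big)^{1/2}.\tag{16}$$

Taking $m'$ Gaussian gives $D(m\|\pi_G)\le C_nA^{3/4}$. If no constant $C_{n,s,\varepsilon}$ worked, there would therefore be a sequence $(m_l,G_l,g_l,\kappa_l)$ with $A_l$ bounded, $\mathfrak d_l\to0$ and

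$$D(m_l\|\pi_{G_l})\ge C(sn+\kappa_l/s)+\varepsilon .$$

Along a subsequence, $m_l\to m$ in $W_2$, $\kappa_l\to\kappa$, and $G_l-G_l(0)\to G$ locally uniformly. Also $g_lm_l\to gm$ weakly, with $g$ bounded.

The limit satisfies $\nabla m=-(y+g)m$ in distributions, and in particular has a density. For each fixed $z$, the bracket defining $\Gamma$ is affine in $g$. Testing it against nonnegative continuous functions of compact support, and letting $z$ range over rational vectors, shows that $\Gamma_G(y,g(y))\le\kappa$ almost everywhere. So the limit has $\mathfrak d=0$. By (16), $\limsup_l D(m_l\|\pi_{G_l})\le D(m\|\pi_G)$, which contradicts the first part. ∎

### B. Many blocks

Split $\Lambda$ into a set $\mathcal C$ and an ordered family of blocks $B$. Call a field $w$ *triangular*, after Knothe's maps [11], if:

- it vanishes on $\mathcal C$;
- each $w_B$ is a measurable function of $\omega$, $y_{\mathcal C}$, the earlier blocks $y_{<B}$, and $y_B$;
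- as a function of $y_B$, each $w_B$ belongs to $\mathcal W$.

Such a field has $\|w\|\le1$.

Let $Y$ have a smooth positive density $m$ and a square-integrable score $U=\nabla\log m(Y)$. Integration by parts gives $\mathbb E\sum_B\operatorname{div}_Bw_B=-N\langle U,w\rangle$, where $w$ is evaluated at $(Y,\omega)$. For $0<\epsilon\le\frac12$, the map $y\mapsto y+\epsilon w$ can be inverted block by block. The chain rule for entropy then gives

$$\mathrm{Ent}(Y+\epsilon w)-\mathrm{Ent}(Y)=-\frac1N\sum_B\mathbb E\log\det(1+\epsilon\nabla_Bw_B)\le\epsilon\langle U,w\rangle+k\epsilon^2.\tag{17}$$

The error does not depend on the partition.

**Lemma 2.** *Let $G=G_a(\omega,\cdot)$. Suppose $\|U\|\le C$ and $\mathbb E\sum_i(|Y_i|^4+|\omega_i|^4)\le CN$, and let $g$ be a bounded random vector. For every $\delta>0$ there is $\alpha>0$, independent of $N$, with the following property. If*

$$\mathbb E\,\Gamma_G(Y,g)\le\alpha N\quad\text{and}\quad|\langle Y+g+U,w\rangle|\le\alpha\ \text{ for all partitions and triangular }w,$$

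*then $\Phi(Y)\le\delta$.*

*Proof.* By (8), choose a grid with

$$\mathbb E\sum_{j\in\mathcal C}\big(1+|U_j|^2+|Y_j|^2+|\omega_j|\big)\le CN/L.$$

The blocks are the sets $B=Q\setminus\mathcal C$. Let $G_Q$ be the effective potential built from the terms that involve only $Q$, viewed as a function of $y_B$. Put

$$\kappa_Q=C\sum_{j\in\mathcal C,\ \mathrm{dist}(j,Q)\le2R}(1+|Y_j|+|\omega_j|),\qquad\text{so that}\quad\sum_Q\mathbb E\kappa_Q\le CN/L .$$

Take any family of cubes, and displace each of their blocks by the maximizer in $\Gamma_{G_Q}(Y_B,g_B)$. Deleting the terms that cross the boundaries of these cubes makes the potential additive. By (7), this changes the increment of $G$ by at most the sum of their $\kappa_Q$, because the corridor has not moved. Choosing the cubes with $\Gamma_{G_Q}>\kappa_Q$ gives

$$\sum_Q\big(\Gamma_{G_Q}(Y_B,g_B)-\kappa_Q\big)_+\le\Gamma_G(Y,g).\tag{18}$$

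Next let $\tilde\pi$ be the law under which $y_{\mathcal C}$ is standard Gaussian and, given $y_{\mathcal C}$, the blocks are independent with laws $\pi_{G_Q}$. By (7) and the boundedness of the gradients,

$$|\log(\tilde\pi/\pi_G)|\le C\sum_{j\in\mathcal C}(1+|y_j|+|\omega_j|).$$

The Gaussian logarithmic Sobolev inequality bounds the mean relative entropy of $Y_{\mathcal C}$ by $\mathbb E(|U_{\mathcal C}|^2+|Y_{\mathcal C}|^2)$. Writing $m_B$ for the law of $Y_B$ given $(\omega,Y_{\mathcal C},Y_{<B})$, we obtain

$$N\Phi(Y)\le CN/L+\sum_B\mathbb E\,D(m_B\|\pi_{G_Q}).$$

This conditioning fixes both $G_Q$ and $\kappa_Q$. Apply Lemma 1 to $m_B$, with the field $\mathbb E[g_B|\omega,Y_{\mathcal C},Y_{\le B}]$. The score of $m_B$ is the same conditional expectation of $U_B$, so $\sum_B\mathbb EA_B\le CN$.

By (18) and Jensen's inequality, the first terms of the $\mathbb E\mathfrak d_B$ sum to at most $\alpha N$. For the second terms, choose near-maximizers measurably from a countable dense subset of $\mathcal W$. They form a triangular field, so these terms also sum to at most $\alpha N$. With $s=L^{-1/2}$ we conclude that

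$$\Phi(Y)\le CL^{-1/2}+C\varepsilon+C_{L,\varepsilon}\,\alpha .$$

Choose $L$, then $\varepsilon$, then $\alpha$. ∎

## V. Dissipation of free energy under an approximate force

We now prove the Proposition. The argument is an approximate, dimension-free form of Brézis's chain rule for subgradients [12]. We fix $\ell\ge4$, and $o(1)$ refers to $\eta\to0$, uniformly in $N$.

We use two standard facts [13, Theorem 8.2.1 and Chapter 10]. Suppose densities with finite second moments solve $\partial_tm+\operatorname{div}(mv)=0$, with $\iint|v|^2dm\,dt<\infty$.

- There is a random absolutely continuous path with velocity field $v$ and marginals $m_t$.
- If the Fisher information is bounded, then $\int m\log m$ is absolutely continuous in time, with derivative $\int v\cdot\nabla\log m\,dm$.

In the first fact, $\omega$ is included as a coordinate with zero velocity.

### A. Smoothing

Let $b_t$ be the drift in (14), so that $\|b_t\|^2\le C+2\|\theta_t\|^2$. Put $X^q_t=X_t+\sqrt{2q}\,Z$, with $Z$ an independent standard Gaussian vector. Its density $m^q_t$ and score $U^q_t$ satisfy

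$$\nabla^2\log m^q_t\ge-\frac1{2q},\qquad\|U^q_t\|^2\le\frac k{2q}.\tag{19}$$

Let $q$ depend on time. Itô's formula gives $\partial_tm^q=(1+\dot q)\Delta m^q-\operatorname{div}\big(m^q\,\mathbb E[b_t|X_t^q,\omega]\big)$. Therefore

$$\frac d{dt}\mathrm{Ent}(X^q_t)=-(1+\dot q)\|U_t^q\|^2+\langle U^q_t,b_t\rangle.\tag{20}$$

Taking $\dot q=-\frac12$ yields, for $t<t'$,

$$\mathrm{Ent}(X^q_{t'})\le\mathrm{Ent}\big(X_t^{q+(t'-t)/2}\big)+\frac12\int_t^{t'}\|b\|^2.\tag{21}$$

By lower semicontinuity this also holds at $q=0$. In particular $\mathrm{Ent}(X_1^q)\le C$ and $\Phi(X^q_1)\le C$ for $q\le1$. The moment bound gives $\mathrm{Ent}(X^q_t)\ge-C$. So (20) with constant $q\in(0,1]$ yields

$$I(q):=\int_1^\ell\|U^q_t\|^2dt\le C\ell.\tag{22}$$

Adding independent noise replaces a score by its conditional expectation, so $I$ is nonincreasing. Consider the scales $\eta^{12^{-j}}$ for $0\le j\le j_*$, where $j_*\to\infty$ slowly enough that the largest scale tends to zero. By (22), two consecutive scales $\rho=q^{12}$ and $q$ satisfy

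$$\eta\le\rho,\qquad q=o(1),\qquad I(\rho)-I(q)=o(1).$$

Let $\widetilde Y_t$, for $1\le t\le\ell$, be a path with marginals $m^\rho_t$ and velocity field $\mathbb E[b_t|X^\rho_t=y,\omega]-\nabla\log m^\rho_t(y)$. Let $g_t$ be the value of $\mathbb E[\hat g_t|X^\rho_t=y,\omega]$ at $y=\widetilde Y_t$. By (13) and convexity,

$$\mathbb E\,\Gamma_G(\widetilde Y_t,g_t)\le C\sqrt\rho\,N.\tag{23}$$

Put $Y_t=\widetilde Y_t+\sqrt{2(q-\rho)}\,Z'$, using one independent standard Gaussian $Z'$ for all times. Then $Y_t$ has density $m^q_t$. Its score $U_t$ is the conditional expectation of the score of $\widetilde Y_t$ given $(Y_t,\omega)$. The squared distance between the two scores therefore integrates to $I(\rho)-I(q)$. The common velocity of the two paths is

$$v_t=-(\widetilde Y_t+g_t)-U_t+\mathcal R_t,\qquad\int_1^\ell\|\mathcal R_t\|^2dt=o(1).\tag{24}$$

In particular $\int_1^\ell\|v\|^2\le C\ell$ and $\|Y_{t'}-Y_t\|^2\le C_\ell|t'-t|$.

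Set $f(t)=N^{-1}\mathbb E\big[\frac12|\widetilde Y_t|^2+G(\widetilde Y_t)\big]$. Up to an additive constant, $\Phi(Y_t)=\mathrm{Ent}(Y_t)+f(t)+o(1)$. Inequality (23) gives

$$f(t')-f(t)\le\langle\widetilde Y_t+g_t,\,Y_{t'}-Y_t\rangle+C\|Y_{t'}-Y_t\|^2+C\sqrt\rho.\tag{25}$$

For any square-integrable $Y'$ we have $N\,\mathrm{Ent}(Y')\ge\mathbb E\log m^q_t(Y')$. With (19) this gives

$$\mathrm{Ent}(Y')\ge\mathrm{Ent}(Y_t)+\langle U_t,Y'-Y_t\rangle-\frac{\|Y'-Y_t\|^2}{4q}.\tag{26}$$

Finally, put $\psi(u)=\sqrt u+u$. The boundedness of $\nabla G$, and (26) used in both directions, give

$$|f(t')-f(t)|\le C_\ell|t'-t|^{1/2},\qquad|\mathrm{Ent}(Y_{t'})-\mathrm{Ent}(Y_t)|\le C_\ell\,\psi(|t'-t|/q).\tag{27}$$

### B. Averaging over timescales

Fix $1\le t_1<t_2\le\ell$. Outside $[t_1,t_2]$, extend both paths as constants, and extend the terms in (24) by zero. Let $\langle\!\langle\cdot,\cdot\rangle\!\rangle$ be the time integral of $\langle\cdot,\cdot\rangle$. Define

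$$(\mathcal K_hv)_t=\int_0^\infty\frac{ds}h\,e^{-s/h}\,v_{t+s}=\int_0^\infty\frac{ds}{h^2}\,e^{-s/h}\,(Y_{t+s}-Y_t).$$

The adjoint $\mathcal K_h^*v$ is given by the last formula with $Y_t-Y_{t-s}$.

Use (25) with $t'=t+s$, and (26) with $Y'=Y_{t-s}$. Integrate over $t\in[t_1,t_2]$ and against $h^{-2}e^{-s/h}ds$. By (27),

$$\int_{t_1}^{t_2}[f(t+s)-f(t)]\,dt=s\,[f(t_2)-f(t_1)]+O_\ell(s^{3/2}).$$

The analogous formula for the backward increments of $\mathrm{Ent}$ has error $O_\ell(s\,\psi(s/q))$. Also $\int\|Y_{t+s}-Y_t\|^2dt\le C_\ell s^2$. After the $s$ integration, these errors and the last term of (25) total at most $C_\ell\big(\psi(h/q)+\sqrt\rho/h\big)$. This is $o(1)$ uniformly for $h\in[q^5,q^4]$. Hence, by (24),

$$\begin{aligned}\Phi(Y_{t_2})-\Phi(Y_{t_1})&\le\langle\!\langle\widetilde Y+g,\mathcal K_hv\rangle\!\rangle+\langle\!\langle U,\mathcal K_h^*v\rangle\!\rangle+o(1)\\&=-\langle\!\langle v,\mathcal K_hv\rangle\!\rangle+\langle\!\langle U,(\mathcal K_h^*-\mathcal K_h)v\rangle\!\rangle+o(1).\end{aligned}\tag{28}$$

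The Fourier multiplier of $\mathcal K_h$ is $(1-ih\xi)^{-1}$. Its real part equals its squared modulus and decreases with $h$. So $\langle\!\langle v,\mathcal K_hv\rangle\!\rangle\ge\int\|\mathcal K_{q^4}v\|^2dt$ in this range of $h$.

The second term in (28) has no sign, and we remove it by averaging over $h$. The multiplier of $\mathcal K_h^*-\mathcal K_h$ has modulus $2h|\xi|/(1+h^2\xi^2)$, and

$$\int_0^\infty\frac{2h|\xi|}{1+h^2\xi^2}\,\frac{dh}h<4 .$$

Average (28) over $[q^5,q^4]$ with the probability measure $dh/(h\log(1/q))$. By Plancherel's theorem and (22), the second term contributes at most $C_\ell/\log(1/q)$. Thus, uniformly in $t_1$ and $t_2$,

$$\Phi(Y_{t_2})+\int\big\|\mathcal K_{q^4}(v\,\mathbf 1_{[t_1,t_2]})\big\|^2dt\le\Phi(Y_{t_1})+o(1).\tag{29}$$

### C. Reaching the minimum

Take $[t_1,t_2]=[1,\ell]$. For $t\le\ell-1$, let a bar denote the average of a quantity at time $t+s$ over $s\in[0,\ell-t]$, with weight proportional to $e^{-s/q^4}$. This differs from $\mathcal K_{q^4}$ by a factor between $1$ and $2$.

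Since $\Phi\ge0$ and $\Phi(Y_1)\le C$, inequality (29) gives $\int_1^{\ell-1}\|\bar v_t\|^2dt\le C$ for small $\eta$. By (22), (24) and Markov's inequality, there is a time $t\in[1,\ell-1]$ at which

$$\|\bar v_t\|^2\le C/\ell,\qquad\|U_t\|\le C,\qquad\|\bar{\mathcal R}_t\|=o(1).$$

The constants here do not depend on $\ell$.

We check the hypotheses of Lemma 2 for $Y_t$ and the bounded vector $\bar g_t$. We have $\|\widetilde Y_{t+s}-Y_t\|\le C_\ell\sqrt s+C\sqrt q$. Hence (23) and convexity give $\mathbb E\,\Gamma_G(Y_t,\bar g_t)=o(N)$.

Let $w$ be a triangular field evaluated at $(Y_t,\omega)$. Compare (17) with (26), the latter taken at time $t+s$ and with $Y'=Y_t+\epsilon w$. Using (19) and (27), we find

$$\langle U_{t+s}-U_t,w\rangle\le\frac{C\epsilon}q+\frac{C_\ell\,\psi(s/q)}\epsilon .$$

Choose $\epsilon=q^{5/4}$, average over $s$, and repeat with $-w$. This gives $|\langle\bar U_t-U_t,w\rangle|\le C_\ell q^{1/4}$. Averaging (24) now yields

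$$|\langle Y_t+\bar g_t+U_t,w\rangle|\le C\ell^{-1/2}+o(1).$$

Let $\alpha$ be given by Lemma 2 for the accuracy $\delta/2$, and fix $\ell$ with $C\ell^{-1/2}\le\alpha/2$. For small $\eta$ we obtain $\Phi(Y_t)\le\delta/2$. By (29), $\Phi(Y_{\ell-2q})\le\delta/2+o(1)$.

It remains to remove the smoothing. Inequality (21) on $[\ell-2q,\ell]$ gives $\mathrm{Ent}(X_\ell)\le\mathrm{Ent}(Y_{\ell-2q})+o(1)$. The mean potentials per site of these two variables differ by $o(1)$. Hence $\Phi(X_\ell)\le\delta$ for small $\eta$. This proves the Proposition, and with it the Theorem. ∎

*Remark:* The proof of $(\mathrm H_2)$ uses $\tau_0$ and $\tau_1$ only through $\tau_0,\tau_1\ge K\tau_2$. One may therefore set $\tau_1=\infty$ and let $J^1$ be unbounded quenched disorder, such as Gaussian Edwards-Anderson couplings. The bound then holds for the remaining levels, on average over the disorder, at all times $t\ge K\tau_2$.

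## VI. Multi-reversible transformations and thermodynamic integration

### A. Work along a slow protocol

Let $\lambda(t)=t/\tau_0$ for $0\le t\le\tau_0$. The mean work is

$$\mathsf W=\int_0^1\mathbb E_{\mu_{\lambda\tau_0}}[\partial_\lambda V]\,d\lambda .$$

**Corollary.** *Let $\delta<1/4$ and let $K$ be as in the Theorem. If (5) holds and $\tau_0\ge K\tau_1/\sqrt\delta$, then*

$$\big|\mathsf W-[F_0(1)-F_0(0)]\big|\le C\sqrt\delta\,N.$$

*Proof.* For $\lambda\ge\sqrt\delta$ the Theorem applies to $\mu_{\lambda\tau_0}$. Insert this same law in (4) at the parameters $\lambda$ and $\lambda+s$. We get

$$F_0(\lambda+s)-F_0(\lambda)\le s\,\mathbb E[\partial_\lambda V]+CN(s^2+\delta).$$

Take $s=\pm\sqrt\delta$, divide by $|s|$, and integrate over $\lambda\in[\sqrt\delta,1-\sqrt\delta]$. Both $|F_0'|$ and $|\mathbb E\,\partial_\lambda V|$ are at most $CN$, so the ends of the interval contribute at most $C\sqrt\delta N$. ∎

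The protocol is allowed to cross first-order transitions.

The same argument determines extensive observables. Fix $\lambda$, and let $O=\sum_iO_i$ satisfy (1). Then (4) gives $F_0[V+sO]-F_0[V]\le s\,\mathbb E_{\mu_t}O+C\delta N$. Suppose that $F_0[V+sO]/N$ converges along a sequence of volumes. The limit is concave in $s$. If it is differentiable at $s=0$, then $\mathbb E_{\mu_t}O/N$ converges to its derivative, however slowly $t/\tau_1$ and the ratios in (5) diverge with $N$.

### B. How slow the transformation must be

In general $K$ cannot be polynomial in $1/\delta$. Consider the planar Ising ferromagnet in a field $h>0$, at a subcritical temperature $T$, decoupled from $J$ and started with all spins down. Schonmann and Shlosman [14] proved that, for some $c_1>0$, the infinite-volume state at time $e^{c_1/h}\tau_{r+1}$ approaches the minus phase as $h\to0$.

In a large box, the magnetization per site at that time is thus at most $-m^*/2$, where $m^*$ is the spontaneous magnetization. Comparing $\mu_t$ with its spin-reversed image gives $D(\mu_t\|\pi)\ge hm^*N/T$. Take $h=2T\delta/m^*$ and equalities in (5). The Theorem then requires $K^{r+1}>e^{c_1/h}$, so $K\ge e^{c_2/\delta}$ for small $\delta$.

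## VII. Conclusions

In finite dimensions, the multibath measure describes the dynamics up to a small relative entropy per site, with timescales that can be chosen before the volume. The description holds at each step of a slow transformation, and thermodynamic integration gives the multibath free energy. Neither conclusion requires the multithermalization hypothesis of [2].

The proof gives no explicit upper bound on $K$, because Lemma 1 uses compactness. It concerns one-time distributions, and does not establish the two-time fluctuation-dissipation relation. The geometry enters through the finite range and through (8). That estimate has no analogue for mean-field models, where [2] expects the required times to diverge in the $p$-spin case.
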